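\documentclass[oneside,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathsf P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathbb N}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[A short proof for independence times]{A short proof of the
characterization of independence times for iid sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

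\begin{abstract}
Vidmar characterized the random times $R$ at which an iid sequence, with values
in any measurable space, splits into an independent past and future. We prove
his theorem, in full generality, by reading it off from the density of the law
of the post-$R$ sequence. The same argument gives a criterion for times that
are not determined by the sequence. It also recovers the characterizations of
thin independence times and of stopping times for L\'evy processes. An example
shows that thinness cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and overview of results}
Let $Y=(Y_n)_{n\in\NN}$ be an iid sequence in a filtration $\FF$, and write
$\xi_n:=(Y_{n+i})_{i\in\NN}$ for its future after time $n$. A random time $R$
is an \emph{independence time} if, given $R<\infty$, the sequence $\xi_R$ is
independent of the past up to $R$. Stopping times have this property, and so
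does the last time at which a random walk drifting to $-\infty$ attains its
maximum. The main theorem of Vidmar's paper \cite[Theorem~2.3]{vidmar} says
that, among the times determined by $Y$, the independence times are exactly
those for which
\begin{equation}\label{eq:rectangle}
\{R=n\}=F_n\cap\{\xi_n\in G\}\quad\text{a.s. for every }n,
\end{equation}
with $F_n\in\FF_n$ and with a single set of paths $G$ serving for all $n$.

The substance of the theorem is the necessity of \eqref{eq:rectangle}, and our
argument for it is the following. Whatever $R$ may be, the law of $\xi_R$ has
a density $g$ with respect to the law of $Y$. Written in terms of $g$, the
definition of an independence time reads
\begin{equation}\label{eq:key}
\PP(R=n\mid\FF_n\vee\sigma(\xi_n))=\PP(R=n\mid\FF_n)\,g(\xi_n)
\quad\text{a.s. for every }n.
\end{equation}
When $R$ is determined by $Y$, the left side is the indicator of $\{R=n\}$. The
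right side is positive exactly when both of its factors are. This is
\eqref{eq:rectangle}, with $G=\{g>0\}$.

Section~\ref{sec:discrete} gives the details and proves every assertion of
Vidmar's theorem under his hypotheses (Theorem~\ref{thm:main}). It uses only
the Radon--Nikodym theorem, conditional expectation and Dynkin's lemma. As a
by-product, \eqref{eq:key} characterizes independence times among \emph{all}
random times (Corollary~\ref{cor:general}).

Section~\ref{sec:cts} is a supplement, on which the main proof does not depend.
There the same identity gives two results of \cite{vidmar} for L\'evy
processes: the description of thin independence times
(Proposition~\ref{prop:thin}) and that of stopping times
(Theorem~\ref{thm:cts}). Vidmar conjectured that the first of these extends to
times that are not thin. Example~\ref{ex:poisson} shows that its sufficiency
half does not. We leave the necessity half open, and we do not revisit the
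sufficient condition for strict times in \cite[Proposition~3.14]{vidmar}.

\subsection{Literature overview}
Conditions of the form \eqref{eq:rectangle} go back at least to Jacobsen and
Pitman \cite[Lemma~3.12]{jp}, who characterized the times at which the past and
future of a Markov chain are conditionally independent given the present. Their
state space is countable, which allows them to argue on the atoms of $\FF_n$;
see \cite[Remark~2.7]{vidmar}. Foss and Zachary \cite{fz} use intersections of
past and future events to construct regeneration times for iid sequences.

The closest earlier argument is the proof in \cite{vidmar}. Its necessity part
has three stages. First, for each $n$ separately, the identity
\[
\PP(R=n)\one_{\{R=n\}}=\PP(R=n\mid\FF_n)\,\PP(R=n\mid\xi_n)
\]
is proved by contradiction. Next, an auxiliary lemma converts it into a
representation like \eqref{eq:rectangle}, but with a set $G_n$ that depends on
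$n$. Finally, a further computation shows that the sets $G_n$ agree. The same
plan, of factorizing at each time and then matching the factors, is followed
for a related problem in \cite[Subsection~2.2]{symmetric}.

Identity \eqref{eq:key} is a close relative of the one just displayed, and the
principle behind it, that independence is the factorization of a joint density,
is classical. Our contribution is to start from the density $g$. It names $G$
in advance and does not involve $n$, so that the three stages collapse into one
line of computation and nothing remains to be matched. For sufficiency we use
the computation of \cite{vidmar}, in a shortened form.

That the strong Markov property characterizes stopping times is known in
several settings. See Knight and Maisonneuve \cite{km}, and the references in
\cite[Subsection~1.1]{vidmar}. The proof for L\'evy processes in
\cite[Theorem~3.21]{vidmar} goes through optional projections and optional
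measures. Ours needs only the Markov property at fixed times.

\subsection{Setting}
All random objects live on a probability space $(\Omega,\GG,\PP)$, which need
not be complete. For a $\sigma$-field $\cA\subset\GG$, its completion
$\overline{\cA}$ consists of the events that are a.s.\ equal to a member of
$\cA$. Filtrations are completed term by term. Throughout, $R$ is a random time
with $\PP(R<\infty)>0$, and $\PP':=\PP(\,\cdot\mid R<\infty)$ is regarded as a
probability on $\{R<\infty\}$.

\subsection{Miscellaneous notation}
We put $\NN:=\{1,2,\ldots\}$ and $\NN_0:=\NN\cup\{0\}$. Commas between events
stand for intersections. For a probability $\LL$ and a set $G$ with
$\LL(G)>0$, we write $\LL(B\mid G):=\LL(B\cap G)/\LL(G)$. Densities are taken
with values in $[0,\infty)$. Our $\xi_n$ is denoted by $\Box_nY$ in
\cite{vidmar}.

\section{Discrete time}\label{sec:discrete}

Let $\FF=(\FF_n)_{n\in\NN_0}$ be a filtration in $\GG$, and let
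$Y=(Y_n)_{n\in\NN}$ take its values in an arbitrary measurable space $(E,\cE)$.
Assume that each $Y_{n+1}$ is $\FF_{n+1}$-measurable, independent of $\FF_n$,
and distributed as $Y_1$. Let $\LL$ be the law of $Y$ on
$(E^\NN,\cE^{\otimes\NN})$. For $A\in\FF_n$, induction on $k$ gives
\[
\PP(A,\,Y_{n+1}\in B_1,\ldots,Y_{n+k}\in B_k)
=\PP(A)\prod_{i=1}^k\PP(Y_1\in B_i).
\]
So $\xi_n=(Y_{n+i})_{i\in\NN}$ has law $\LL$ and is independent of $\FF_n$.

The time $R$ takes its values in $\NN_0\cup\{\infty\}$. Its past $\FF'_R$ is
the $\sigma$-field on $\{R<\infty\}$ generated by the variables $Z_R$, for $Z$
real and adapted. It consists of the sets
\begin{equation}\label{eq:past}
\bigcup_{n\in\NN_0}\bigl(A_n\cap\{R=n\}\bigr),\qquad A_n\in\FF_n.
\end{equation}
Indeed, these sets form a $\sigma$-field for which every $Z_R$ is measurable,
and each of them is $\{Z_R=1\}$ for $Z_n=\one_{A_n}$.

The one computation that we need is the following.

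\begin{lemma}\label{lem:density}
Let $\xi$ be a random element with law $\LL$, independent of a $\sigma$-field
$\cA$. Let $C$ be an event, and let $\mu$ be a probability with density $g$
with respect to $\LL$. Then
\begin{equation}\label{eq:lemma}
\PP(A,\,C,\,\xi\in B)=\PP(A,\,C)\,\mu(B)
\quad\text{for all $A\in\cA$ and all measurable $B$}
\end{equation}
if and only if $\PP(C\mid\cA\vee\sigma(\xi))=\PP(C\mid\cA)\,g(\xi)$ a.s.
\end{lemma}

\begin{proof}
The left side of \eqref{eq:lemma} is the integral of $\one_C$ over
$A\cap\{\xi\in B\}$. By independence, the right side is the integral of
$\PP(C\mid\cA)\,g(\xi)$ over the same event. These events form a $\pi$-system
that contains $\Omega$ and generates $\cA\vee\sigma(\xi)$.
\end{proof}

\begin{theorem}[Vidmar]\label{thm:main}
Consider the condition
\begin{equation}\label{eq:M}
\{R=n\}\in\overline{\FF_n\vee\sigma(\xi_n)}
\quad\text{for all }n\in\NN_0,\tag{M}
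\end{equation}
and the following statements.
\begin{enumerate}[\upshape(a)]
\item Under $\PP'$, $\xi_R$ is independent of $\FF'_R$.
\item There exist $G\in\cE^{\otimes\NN}$ and, for each $n\in\NN_0$ with
$\PP(R=n)>0$, an event $F_n\in\FF_n$, such that
$\{R=n\}=F_n\cap\{\xi_n\in G\}$ a.s.
\end{enumerate}
Then \textup{(b)} implies \textup{(a)}, and under \eqref{eq:M} the converse
holds. If \textup{(b)} holds, then $\xi_R$ has law $\LL(\,\cdot\mid G)$ under
$\PP'$, the set $G$ is $\LL$-a.s.\ unique, and the $F_n$ are a.s.\ unique.

Consider also the following statements.
\begin{enumerate}[\upshape(i)]
\item Under $\PP'$, $\xi_R$ is independent of $\FF'_R$ and has law $\LL$.
\item $R$ is a stopping time of the completion of $\FF$.
\end{enumerate}
Then \textup{(ii)} implies \textup{(i)}, and under \eqref{eq:M} the converse
holds.
\end{theorem}

A remark and an example precede the proof.

\begin{remark}
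Condition \eqref{eq:M} holds if $R$ is $\overline{\sigma(Y)}$-measurable, since
$\sigma(Y)\subset\FF_n\vee\sigma(\xi_n)$. It also follows from (b). Thus (b) is
equivalent to the conjunction of (a) and \eqref{eq:M}.
\end{remark}

\begin{example}
For a random walk $X_n=Y_1+\cdots+Y_n$, the sequence $\xi_R$ carries the same
information as the increments $(X_{R+k}-X_R)_{k\in\NN}$. Suppose that $X$ is
real and drifts to $-\infty$, and let $R$ be the last time at which it attains
its maximum. Then (b) holds with $F_n=\{X_n=\max_{0\le k\le n}X_k\}$ and with
$G$ the set of sequences whose partial sums are all negative. The two factors
in \eqref{eq:key} are $\LL(G)\one_{F_n}$ and $\one_G(\xi_n)/\LL(G)$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\nu$ be the law of $\xi_R$ under $\PP'$. If $\LL(B)=0$, then
\[
\PP(R<\infty)\,\nu(B)\le\sum_{n}\PP(\xi_n\in B)=0.
\]
So $\nu$ has a density $g$ with respect to $\LL$. Put
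$a_n:=\PP(R=n\mid\FF_n)$.

By \eqref{eq:past} and countable additivity, $\xi_R$ is independent of $\FF'_R$
and has a given law $\mu$ under $\PP'$ if and only if
\begin{equation}\label{eq:slices}
\PP(A,\,R=n,\,\xi_n\in B)=\PP(A,\,R=n)\,\mu(B)
\end{equation}
for all $n\in\NN_0$, $A\in\FF_n$ and $B\in\cE^{\otimes\NN}$.

\emph{Necessity.} Assume (a) and \eqref{eq:M}. Then \eqref{eq:slices} holds
with $\mu=\nu$, so Lemma~\ref{lem:density} gives
\begin{equation}\label{eq:indicator}
\one_{\{R=n\}}=\PP(R=n\mid\FF_n\vee\sigma(\xi_n))=a_n\,g(\xi_n)
\quad\text{a.s.}
\end{equation}
Hence (b) holds with $F_n=\{a_n>0\}$ and $G=\{g>0\}$.

\emph{Sufficiency.} Assume (b). Some $\PP(R=n)$ is positive, so $\LL(G)>0$. For
each such $n$,
\[
\PP(A,\,R=n,\,\xi_n\in B)=\PP(A,\,F_n)\,\LL(B\cap G)
=\PP(A,\,R=n)\,\LL(B\mid G),
\]
and for the other $n$ both ends vanish. This is \eqref{eq:slices}, so (a) holds
and $\nu=\LL(\,\cdot\mid G)$.

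\emph{Uniqueness.} Under (b) we have just found that $g=\one_G/\LL(G)$,
$\LL$-a.s., and conditioning (b) on $\FF_n$ gives $a_n=\LL(G)\one_{F_n}$ a.s.
So necessarily $G=\{g>0\}$ and $F_n=\{a_n>0\}$, up to null sets.

\emph{Stopping times.} Statement (ii) is (b) with $G=E^\NN$, so it implies (i).
Under (i) and \eqref{eq:M} we may take $g=1$ in \eqref{eq:indicator}. This
gives $\{R=n\}\in\overline{\FF_n}$ for all $n$, which is (ii).
\end{proof}

In proving necessity we used \eqref{eq:M} only for the first equality in
\eqref{eq:indicator}. Without it, the following remains.

\begin{corollary}\label{cor:general}
An arbitrary $R$ satisfies \textup{(a)} if and only if \eqref{eq:key} holds for
some probability density $g$ with respect to $\LL$. In that case $g$ is the
density of the law of $\xi_R$ under $\PP'$.
\end{corollary}

\begin{proof}
We have seen that the law of $\xi_R$ always has a density. By
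Lemma~\ref{lem:density}, \eqref{eq:key} is equivalent to \eqref{eq:slices} with
$d\mu=g\,d\LL$.
\end{proof}

\section{Continuous time}\label{sec:cts}

Now let $X$ be a c\`adl\`ag $\mathbb R^d$-valued L\'evy process relative to a
filtration $\FF=(\FF_t)_{t\ge0}$ in $\GG$, with $X_0=0$ a.s. Let $\LL$ be its
law on the space of c\`adl\`ag paths, with the $\sigma$-field $\cD$ generated
by the coordinates. The time $R$ takes its values in $[0,\infty]$. On
$\{R<\infty\}$ put $\Delta_RX:=(X_{R+t}-X_R)_{t\ge0}$, and let $\FF'_R$ be
generated by the $Z_R$ with $Z$ real and optional. Here the optional
$\sigma$-field is the one generated by the adapted c\`adl\`ag processes. We
call $R$ an independence time if $\Delta_RX$ and $\FF'_R$ are independent under
$\PP'$. Its graph is
$\llbracket R\rrbracket:=\{(\omega,R(\omega)):R(\omega)<\infty\}$.

We use the following standard facts about a stopping time $S$; see
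\cite[Chapter~III]{hwy} and \cite[Theorem~40.10]{sato}.
\begin{itemize}
\item If $A\in\FF_S$, then
$\{(\omega,S(\omega)):\omega\in A,\ S(\omega)<\infty\}$ is optional. If $Z$ is
optional, then $Z_S\one_{\{S<\infty\}}$ is $\FF_S$-measurable.
\item (Strong Markov property.) Given $S<\infty$, the process $\Delta_SX$ has
law $\LL$ and is independent of $\FF_S$.
\end{itemize}

The time $R$ is \emph{thin} if there are countably many stopping times $S_n$
such that, a.s.\ on $\{R<\infty\}$, $R$ equals one of them. The next result is
the characterization given at the end of \cite[Proposition~3.4]{vidmar}.

\begin{proposition}\label{prop:thin}
Let $R$ be thin and $\overline{\sigma(X)}$-measurable. Then $R$ is an
independence time if and only if there are an optional set $O$ and a
$G\in\cD$ such that
\begin{equation}\label{eq:graph}
\llbracket R\rrbracket=O\cap\{(\omega,t):\Delta_tX(\omega)\in G\}
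\quad\text{up to evanescence.}
\end{equation}
In that case $\Delta_RX$ has law $\LL(\,\cdot\mid G)$ under $\PP'$.
\end{proposition}

Before proving this, we show that \eqref{eq:graph} is no longer sufficient when
thinness is dropped. The equivalence conjectured in
\cite[Subsection~1.1 and Remark~3.15(5)]{vidmar} therefore fails.

\begin{example}\label{ex:poisson}
Let $X$ be a Poisson process of rate one, with first jump time $T$. Put
\[
K:=\Bigl\{\sum_{k\ge1}\epsilon_k4^{-k}:\epsilon_k\in\{0,1\}\Bigr\}
\subset[0,1/3].
\]
Every digit in base four is uniquely of the form $\epsilon+2\delta$ with
$\epsilon,\delta\in\{0,1\}$. So every $x\in[0,1]$ that is not a dyadic rational
is uniquely a sum $u(x)+v(x)$ with $u(x)\in K$ and $v(x)\in2K$, and the maps
$u,v$ are Borel. The set $K+K$ is Lebesgue-null, since its points have
expansions without the digit $3$. Hence the set $N$ consisting of $K+K$,
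$1+2(K+K)$ and the dyadic rationals is null. Define
\[
R:=\begin{cases}
u(T)&\text{if }T\in(0,1)\setminus N,\\
1+v(T-1)&\text{if }T\in(1,2)\setminus N,\\
\infty&\text{otherwise.}
\end{cases}
\]
Let $O$ be the optional set $\{(\omega,t):X_t(\omega)=0,\ t\in K\cup(1+2K)\}$,
and let $G$ be the set of paths $w$ with $\inf\{s:w(s)\ne0\}\in K\cup2K$. A
point $(\omega,t)$ lies in the right side of \eqref{eq:graph} exactly when
\[
t<T,\qquad t\in K\cup(1+2K),\qquad T-t\in K\cup2K.
\]
Suppose that $T\notin N$. This rules out $(t,T-t)\in K\times K$ and
$(t,T-t)\in(1+2K)\times2K$, and in particular $t=T$. The two remaining
combinations occur exactly when $t=R$. So \eqref{eq:graph} holds. On the other
hand,
\[
\{R<1\}=\{R<\infty,\ T-R\in2K\},
\]
and $T-R$ is the first jump time of $\Delta_RX$. This event thus belongs both
to $\FF'_R$ and to $\sigma(\Delta_RX)$, and its $\PP'$-probability is
$(1-e^{-1})/(1-e^{-2})\in(0,1)$. So $R$ is not an independence time.
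\end{example}

\begin{proof}[Proof of Proposition~\ref{prop:thin}]
Redefine $S_n$ as $\infty$ on $\bigcup_{k<n}\{S_k=S_n\}\in\FF_{S_n}$, so that
the graphs become disjoint, and discard those $S_n$ that are a.s.\ infinite. On
$\{S_n<\infty\}$, let $\cA_n$ be the trace of $\FF_{S_n}$, and put
\[
\PP_n:=\PP(\,\cdot\mid S_n<\infty),\qquad
\xi_n:=\Delta_{S_n}X,\qquad C_n:=\{R=S_n<\infty\}.
\]
The $C_n$ partition $\{R<\infty\}$ up to a null set. By the first standard
fact, $C_n\in\FF'_R$, and $\FF'_R$ and $\cA_n$ have the same trace on $C_n$. So
$R$ is an independence time, with $\Delta_RX$ of law $\mu$, if and only if
\begin{equation}\label{eq:thin}
\PP_n(A,\,C_n,\,\xi_n\in B)=\PP_n(A,\,C_n)\,\mu(B)
\quad\text{for all }n,\ A\in\cA_n,\ B\in\cD.
\end{equation}
Under $\PP_n$, the process $\xi_n$ has law $\LL$ and is independent of $\cA_n$.

Assume \eqref{eq:graph}. Then $C_n=F_n\cap\{\xi_n\in G\}$ a.s., where
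$F_n:=\{\omega:(\omega,S_n(\omega))\in O\}\in\cA_n$. Some $C_n$ is not null, so
$\LL(G)>0$. With $\mu=\LL(\,\cdot\mid G)$, both sides of \eqref{eq:thin} equal
$\PP_n(A,\,F_n)\,\LL(B\cap G)$.

Conversely, let $R$ be an independence time. Since $\Delta_RX=\xi_n$ on $C_n$,
its law has a density $g$ with respect to $\LL$. On $\{S_n<\infty\}$ we have
$X_s=X_{s\wedge S_n}+\xi_n((s-S_n)^+)$, so $C_n$ is $\PP_n$-a.s.\ equal to an
event of $\cA_n\vee\sigma(\xi_n)$. By \eqref{eq:thin} and
Lemma~\ref{lem:density}, $\one_{C_n}=a_ng(\xi_n)$ $\PP_n$-a.s., where
$a_n:=\PP_n(C_n\mid\cA_n)$. Thus \eqref{eq:graph} holds with $G=\{g>0\}$ and
\[
O=\bigcup_n\{(\omega,S_n(\omega)):S_n(\omega)<\infty,\ a_n(\omega)>0\}.
\qedhere
\]
\end{proof}

Lastly, the case $g=1$ of Lemma~\ref{lem:density} gives the characterization of
stopping times in \cite[Theorem~3.21]{vidmar}, with no assumption of thinness.

\begin{theorem}\label{thm:cts}
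If $R$ is a stopping time of the completion of $\FF$, then under $\PP'$ the
process $\Delta_RX$ is independent of $\FF'_R$ and has law $\LL$. The converse
holds if $R$ is $\overline{\sigma(X)}$-measurable.
\end{theorem}

\begin{proof}
The first assertion is the strong Markov property in the completed filtration.
For the converse, fix $t\ge0$ and put $C:=\{R\le t\}$,
$\cA:=\sigma(X_s:s\le t)$ and $W:=\Delta_RX$. The pair
$(R,X_{\cdot\wedge R})$ is $\FF'_R$-measurable. So under $\PP'$ it is
independent of $W$, which has law $\LL$. On $C$,
\[
X_s=X_{s\wedge R}+W_{(s-R)^+}\quad(s\le t),
\qquad \Delta_tX=\Delta_{t-R}W.
\]
Hold the pair fixed at a value $(r,x)$ with $r\le t$. An event $A\in\cA$ then
depends only on $W$ up to time $t-r$, while $\Delta_tX$ consists of the
increments of $W$ after that time. The Markov property of $W$ at $t-r$ and
Fubini's theorem give
\[
\PP(A,\,C,\,\Delta_tX\in B)=\PP(A,\,C)\,\LL(B),\qquad A\in\cA,\ B\in\cD.
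\]
Since $\cA\vee\sigma(\Delta_tX)=\sigma(X)$, Lemma~\ref{lem:density} with $g=1$
yields $\one_C=\PP(C\mid\sigma(X))=\PP(C\mid\cA)$ a.s. Hence
$\{R\le t\}\in\overline{\FF_t}$.
\end{proof}

\end{document}
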